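\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\nil}{nil}
\DeclareMathOperator{\hd}{h}
\DeclareMathOperator{\tl}{t}

\begin{document}
\title[The center of a nonnoetherian dimer algebra]{The center of a nonnoetherian dimer algebra\\ from shortest paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Beil's theorem on the center of a nonnoetherian dimer algebra on a torus.
The center has Krull dimension $3$, and its image in the ghor algebra is depicted by the cycle algebra and has exactly one closed point of positive geometric dimension.
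This image is the reduced center whenever the latter is an integral domain.
We also show by example that the reduced center need not be a domain, so that the original statement requires this qualification.
\end{abstract}

\maketitle

\section{Introduction}

Every dimer quiver considered here lies on a two-torus and is nondegenerate.
The center of a noetherian dimer algebra is the coordinate ring of an affine toric threefold.
In \cite{B}, Beil described the center $Z$ of a nonnoetherian dimer algebra as such a threefold with one subvariety collapsed to a point, using the language of depictions (Definition \ref{depiction}).
We derive this description directly from the dimer relations, and correct it in one respect.

Write $\hat Z := Z/\nil Z$ for the reduced center.
We prove the following.

\begin{Theorem} \label{main}
(Theorems \ref{geometry} and \ref{dimension}, Corollary \ref{reduced}.)
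Let $A$ be a nonnoetherian dimer algebra with center $Z$ and cycle algebra $S$.
Let $R$ be the center of its ghor algebra, and let $Y$ be the image of $Z$ in $R$.
\begin{enumerate}
\item The rings $Z$, $\hat Z$, $Y$, and $R$ are nonnoetherian of Krull dimension $3$.
\item The integral domains $Y$ and $R$ are depicted by $S$.
Their spectra are birational to the noetherian scheme $\Spec S$, and each has exactly one closed point of positive geometric dimension.
\item If $\hat Z$ is an integral domain, then $\hat Z = Y$, and so (2) holds for $\hat Z$.
\end{enumerate}
\end{Theorem}

This is \cite[Theorem 1.1]{B}, except that there $\hat Z$ is identified with $Y$ from the outset, because \cite[Theorem 1.1]{B5} asserts that $\hat Z$ is always a domain.
With that identification, Sections \ref{prelim} and \ref{proofsection} prove the whole of Beil's theorem.
The assertion is false, however: Example \ref{counter} is a quiver with nine vertices for which $\hat Z$ has zero divisors.
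Such a ring has no depiction, and its spectrum is not birational to $\Spec S$ or to any other irreducible scheme.
(We do not address birationality to reducible schemes.)
The hypothesis in (3) is therefore necessary.
Section \ref{extra} serves only to give this example and to show that $\dim Z = 3$ holds without the hypothesis.

Dimer algebras originate in the physics of brane tilings \cite{HK}, and the cancellative ones are well understood \cite{MR, Br, Bo}.
For the others, the proof in \cite{B} builds on a series of articles on cyclic contractions, noetherian criteria, depictions, and the central nilradical \cite{B1, B2, B3, B4, B5}.
Its main step constructs central elements by dividing the quiver into `columns' and `pillars' and verifying commutation case by case.
The underlying question is:
\begin{center}
\textit{Which central elements of the ghor algebra come from the center of $A$?}
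\end{center}
We answer it locally, without constructing particular lifts.
Shortest paths in the covering quiver show that the commutators of an arbitrary lift are killed by powers of a suitable sum of cycles, and the Leibniz rule then produces central elements.
The same shortest path lemmas, with Brouwer's fixed point theorem, locate the collapsed subvariety.
Earlier results on dimer algebras are used only in Remark \ref{dictionary}, to match our definition of $S$ with that of \cite{B}.

Several ideas are borrowed.
Lemma \ref{kernel} is standard \cite[Section 4]{MR}, \cite[Lemma 4.3]{B2}, and the description of $R$ after it is from \cite[Theorem 1.1]{B2}.
The induction in Lemma \ref{straight} is of a familiar kind; compare \cite[Lemma 4.13]{B2}.
Mozgovoy and Reineke obtain perfect matchings from shortest paths based at a vertex \cite[Section 5]{MR}; in Lemma \ref{busemann} we send that vertex to infinity, as in the construction of a Busemann function.
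Versions of Lemma \ref{absorb} and Proposition \ref{lift} appear in \cite{B, B5}.
Proposition \ref{noetherian} is a variant of a criterion in \cite{B3}, and the strategy of joining any two vertices by a path that avoids a matching is Broomhead's \cite[Chapter 6]{Br}.

\section{Preliminary definitions} \label{prelim}

Let $k$ be an algebraically closed field, possibly countable.
Paths are composed from right to left, and $\tl(p)$ and $\hd(p)$ are the tail and head of a path $p$.

\subsection{Dimer algebras, ghor algebras, and cycle algebras}

\begin{Definition}
A \textit{dimer quiver} is a finite quiver $Q$, embedded piecewise linearly in $\mathbb R^2/\mathbb Z^2$, whose faces are discs bounded by oriented cycles of at least two arrows.
These cycles are the \textit{unit cycles}.
\begin{itemize}
\item The \textit{dimer algebra} $A$ is the quotient of $kQ$ by the relations $p = q$, where $pa$ and $qa$ are unit cycles for some arrow $a$.
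The classes of paths form a basis of $A$, and are also called paths.
\item Distinct paths $p,q \in A$ are a \textit{non-cancellative pair} if $rp = rq \neq 0$ or $pr = qr \neq 0$ for some path $r$.
The \textit{ghor algebra} $\Lambda$ is obtained from $A$ by identifying the members of each such pair.
\item A \textit{perfect matching} is a set of arrows that meets each unit cycle exactly once.
We assume that $Q$ is \textit{nondegenerate}: every arrow lies in a perfect matching.
\end{itemize}
\end{Definition}

Let $Q^+ \subset \mathbb R^2$ be the covering quiver.
It is strongly connected, since every arrow lies on a unit cycle.
We regard its paths as elements of $A$ by projection.

Define the \textit{length} $|a| \in \mathbb Q_{>0}$ of an arrow $a$ to be the proportion of the perfect matchings of $Q$ that contain it, and extend additively to paths.
Let $[p] \in \mathbb R^2$ be the displacement from the tail to the head of a lift of $p$, and set
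$$\deg p := ([p], |p|) \in \mathbb R^3.$$
We also write $[g]$ for the first two coordinates of any $g \in \mathbb R^3$.
Every unit cycle has degree $\omega := (0,0,1)$, so $A$ is graded by degree.
A null-homologous integer combination of cycles is an integer combination of unit cycles, and thus has degree in $\mathbb Z\omega$.
For the same reason, if $p,q$ are paths in $Q^+$ with the same endpoints, and $D$ is a perfect matching of $Q^+$ (periodic or not), then
\begin{equation} \label{count}
|p| - |q| = n_D(p) - n_D(q),
\end{equation}
where $n_D$ counts the arrows in $D$.

Let $k[\mathbb R^3]$ be the group algebra with basis $x^g$, $g \in \mathbb R^3$; it is an integral domain.
Consider the algebra homomorphism
$$\tau: A \to \operatorname{Mat}_{Q_0}(k[\mathbb R^3]), \qquad p \mapsto x^{\deg p} E_{\hd(p),\tl(p)},$$
where the $E_{ji}$ are the matrix units.
Its kernel $J$ is spanned by the differences of paths with the same endpoints and degree.

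\begin{Lemma} \label{kernel}
The unit cycles at a vertex $i$ define a single element $\sigma_i \in A$, and $\sigma := \sum_i \sigma_i$ is central.
Each element of $J$ is killed by a power of $\sigma$, and $\Lambda = A/J$.
\end{Lemma}

\begin{proof}
Neighboring unit cycles at $i$ share their first or last arrow, so they are equal in $A$.
If $a$ is an arrow and $ba$ is a unit cycle, then $a\sigma = aba = \sigma a$.
Thus $\sigma$ is central, and $a$ has the inverse path $b\sigma^{-1}$ in $A[\sigma^{-1}]$.

Let $p \neq q$ have the same endpoints and degree.
Then $q^{-1}p$ is null-homotopic, hence a product of conjugates of unit cycles and their inverses.
So $p = q\sigma^m$ in $A[\sigma^{-1}]$, and $m = 0$ by comparing lengths.
Therefore $p\sigma^n = q\sigma^n$ in $A$ for some $n$, and $p,q$ is a non-cancellative pair.
Conversely, the members of a non-cancellative pair have the same endpoints and degree.
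\end{proof}

Let $M_i$ be the monoid of degrees of cycles at $i$, and set
$$M := \sum_{i \in Q_0} M_i, \qquad N := \bigcap_{i \in Q_0} M_i.$$
The \textit{cycle algebra} of $A$, and of $\Lambda$, is $S := k[M]$.
Since $Q$ is connected, the central elements of $\Lambda \cong \tau(A)$ are its scalar matrices.
Hence
$$Y = \tau(Z) \ \subseteq \ R = k[N] \ \subseteq \ S.$$
The algebra $Y$ contains $x^{\omega}$, and is spanned by monomials because $Z$ is graded.

The monoid $M$ is generated by the degrees of the finitely many simple cycles, which lie in $\mathbb Z^2 \times \mathbb Q_{>0}$.
It contains $\omega$, and projects onto $\mathbb Z^2$ since $Q^+$ is strongly connected.
Therefore
$$\Gamma := \mathbb R_{\geq 0} M$$
is a pointed rational polyhedral cone of dimension $3$, and $S$ is a finitely generated domain of dimension $3$.
Every rational point of $\Gamma$ has a positive multiple in $M$.
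Moreover, $\omega$ is interior to $\Gamma$, since for each $g \in M$ there is a $g' \in M$ with $g + g' \in \mathbb Z_{\geq 0}\omega$.
Thus each point $g$ of the boundary $\partial \Gamma$ has a \textit{supporting functional}: a linear map $\lambda: \mathbb R^3 \to \mathbb R$ with
$$\lambda(M) \subseteq \mathbb R_{\geq 0}, \qquad \lambda(g) = 0, \qquad \lambda(\omega) = 1.$$
We abbreviate $\lambda(\deg p)$ to $\lambda(p)$.

\begin{Remark} \label{dictionary}
In \cite{B}, a cyclic contraction $A \to A'$ is used to label the arrows of $Q$ by monomials, with the same product around every unit cycle, and the cycle algebra is the algebra $S'$ generated by the labels of cycles.
Two sums of cycles of equal degree differ by a combination of unit cycles whose coefficients sum to zero.
So there is a surjection $k[M] \to S'$ that sends $x^{\deg c}$ to the label of $c$.
Now $S'$ is isomorphic to the center of the cancellative dimer algebra $A'$ \cite[Theorem 1.1.3]{B2}, and such a center has dimension $3$ \cite{Br, Bo}.
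The surjection is therefore an isomorphism, and the two definitions agree.
\end{Remark}

\subsection{Depictions and geometric dimension}

\begin{Definition}[\cite{B4}] \label{depiction}
Let $C$ be a subalgebra of a finitely generated $k$-domain $T$.
Then $T$ is a \textit{depiction} of $C$ if $\Spec T \to \Spec C$ is surjective and
$$\{ \mathfrak n \in \Max T : C_{\mathfrak n \cap C} = T_{\mathfrak n} \} = \{ \mathfrak n \in \Max T : C_{\mathfrak n \cap C} \text{ is noetherian} \} \neq \emptyset.$$
The \textit{geometric height} of $\mathfrak p \in \Spec C$ is the least height of a prime lying over $\mathfrak p$ in any depiction of $C$.
Its \textit{geometric dimension} is $\dim C$ minus its geometric height.
\end{Definition}

\section{Proof of main theorem} \label{proofsection}

We do not assume that $A$ is nonnoetherian until Theorem \ref{geometry}.
Call a perfect matching $D$ of $Q^+$ \textit{regular} if every vertex is both the head of an arrow outside $D$ and the tail of an arrow outside $D$.
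Call a path in $Q^+$ \textit{straight} if it avoids some regular matching.

\begin{Lemma} \label{straight}
Let $s$ be a straight path, and let $p$ be a path in $Q^+$ with the same endpoints.
Then $m := |p| - |s|$ is a nonnegative integer.
\begin{enumerate}
\item If $m = 0$, then $p = s$ in $A$.
\item If there is a straight path from each vertex of $p$ to $\hd(p)$, then $p = s\sigma^m$ in $A$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $D$ be a regular matching that $s$ avoids.
By (\ref{count}), $m = n_D(p)$, and $Q^+ \setminus D$ has no nontrivial cycles.

(1) Both paths avoid $D$, so they are simple and visit their common vertices in the same order.
We may thus assume that they meet only at their endpoints and bound a disc.
We induct on the number of faces in this disc.

Suppose some arrow inside the disc is not in $D$.
Prolong it in both directions within $Q^+ \setminus D$ until it first reaches the boundary; this is possible because $D$ is regular and there are no cycles.
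The resulting path $r$ cuts the disc into two smaller discs.
Let $q$ follow the boundary from $\tl(p)$ to $\tl(r)$, then $r$, and then the boundary to $\hd(p)$.
It avoids $D$, and so is simple.
Each of $p$ and $s$ differs from $q$ only along the boundary of one of the smaller discs.
By induction, $p = q = s$ in $A$.

Otherwise, the arrows inside the disc all lie in $D$, and those on its boundary do not.
Then each face of the disc has exactly one interior arrow.
So the disc consists of two faces that share an arrow, and $p = s$ is the relation given by that arrow.

(2) We induct on the number of arrows of $p$, the case of a trivial path being clear.
Write $p = p'a$ with $a$ an arrow, and let $ba$ be a unit cycle.
By induction, $p'$ is a straight path $s'$ times a power of $\sigma$.
The nonnegative integers
$$|s'a| - |s| \qquad \text{and} \qquad |sb| - |s'|$$
have sum $1$, so one of them is zero.
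By (1), either $s'a = s$, or $s' = sb$ and $s'a = s\sigma$.
Thus $p$ is $s$ times a power of $\sigma$, and the lengths determine the exponent.
\end{proof}

\begin{Lemma} \label{busemann}
Let $0 \neq g \in N \cap \partial\Gamma$, let $v$ be a vertex of $Q^+$, and set $v_n := v + n[g]$.
There is a regular matching $D$ such that
\begin{enumerate}
\item every lift of every cycle of degree $g$ avoids $D$; and
\item for each vertex $u$ and all large $n$, some path from $u$ to $v_n$ avoids $D$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\lambda$ be a supporting functional at $g$, and set
$$\beta(u) := \min \{ \lambda(p) : p \text{ is a path from } u \text{ to } v_n \text{ for some } n \in \mathbb Z \}.$$
The values $\lambda(p)$ are bounded below, because a path in $Q$ decomposes into cycles and a path without repeated vertices.
For fixed $u$ they are congruent modulo $\mathbb Z$, because any two of the paths can be extended to a common head by lifts of a cycle of degree $g$.
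Hence the minimum exists, and for each arrow $a$,
$$\delta(a) := \lambda(a) + \beta(\hd(a)) - \beta(\tl(a))$$
is a nonnegative integer.
These integers sum to $\lambda(\omega) = 1$ around each unit cycle.
Thus $\delta = n_D$ for a perfect matching $D$ of $Q^+$.

Translation by $[g]$ preserves $\beta$, and $\lambda(g) = 0$; this gives (1).
Since $0 \neq g \in N$, it follows that $D$ is regular.
Finally, if a path $p$ from $u$ to $v_n$ attains $\beta(u)$, then $n_D(p) = \beta(v_n) \leq 0$.
So $p$ avoids $D$, and by (1) it extends within $Q^+ \setminus D$ to $v_{n+1}, v_{n+2}, \ldots$
\end{proof}

\begin{Lemma} \label{absorb} \
\begin{enumerate}
\item If $g \in M$ is interior to $\Gamma$, then $ng + M \subseteq \omega + N$ for some $n \geq 1$.
\item If $0 \neq g \in N \cap \partial \Gamma$ and $f \in M$, then $ng + f \in N$ for some $n \geq 1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $c$ be a cycle through every vertex of $Q$.
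Any cycle can be spliced into $c$, so $\deg c + M \subseteq N$.
For large $l$, the rational point $lg - \omega - \deg c$ lies in $\Gamma$, and so has a positive multiple in $M$.
Hence a positive multiple of $g$ lies in $\omega + \deg c + M$.

(2) It suffices to show that $g + \deg d \in M_j$ for each simple cycle $d$ and each vertex $j$.
Let $c$ be a cycle at $j$ of degree $g$.
If $d$ meets $c$, splice it into $c$.
If $[d] = 0$, then $\deg d \in \mathbb Z_{\geq 0}\omega \subseteq M_j$.

Otherwise $d$ is an essential simple closed curve disjoint from $c$.
Decompose $c$ into simple cycles $c_1, \ldots, c_r$, with $c_1$ passing through $j$, and let $\lambda$ be a supporting functional at $g$.
Each $\lambda(c_i)$ is zero, so $[c_i] \neq 0$.
Disjoint essential simple closed curves on a torus are homologous up to sign, so $[c_i] = \pm [d]$.
Since $y \mapsto [y]$ is injective on $\ker \lambda$ and lengths are positive, the $c_i$ all have the same degree $g_0 \in M_j$.
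Furthermore, $\deg d = \pm g_0 + m\omega$ for an integer $m$, and $m = \lambda(d) \geq 0$.
Therefore $g + \deg d = (r \pm 1) g_0 + m\omega \in M_j$.
\end{proof}

\begin{Proposition} \label{lift}
If $0 \neq g \in N$ and $f \in M$, then $x^{ng + f} \in Y$ for some $n \geq 1$.
\end{Proposition}

\begin{proof}
By Lemma \ref{absorb}, we may replace $g$ by a multiple so that $g + f \in N$, and so that $g \in \omega + N$ if $g$ is interior.
Choose a cycle of degree $g$ at each vertex, and let $z$ be their sum; if $g$ is interior, choose the cycles in $\sigma A$.

(i) We claim that for each $y \in J$, we have $z^n y = y z^n = 0$ for large $n$.

For interior $g$ this follows from Lemma \ref{kernel}, so let $g \in \partial \Gamma$.
We may assume $y = p - q$, where $p$ and $q$ are paths in $Q^+$ with the same endpoints and length.
Apply Lemma \ref{busemann} with $v = \hd(p)$, and let $r$ be the path from $v$ to $v_n$ given by $z^n$.
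For large $n$, there is a straight path from each vertex of $rp$ and $rq$ to $v_n$.
So $rp = rq$ by Lemma \ref{straight}.2; that is, $z^n y = 0$.
The same argument in the opposite quiver gives $y z^n = 0$.

(ii) Choose any $w \in A$ with $\tau(w) = x^{g+f}$.
Let $a$ be a vertex or an arrow of $Q$.
Since $\tau(z)$ and $\tau(w)$ are scalar, the commutators $[z,a]$ and $[w,a]$ lie in $J$.
By (i), every term of
$$[z^n w, a] = z^n [w,a] + \sum_{i + j = n-1} z^i [z,a] z^j w$$
vanishes for large $n$.
As $Q$ is finite, $z^n w$ is central for large $n$.
Its image in $Y$ is $x^{(n+1)g + f}$.
\end{proof}

We say that a submonoid of $M$ \textit{meets} a ray of $\Gamma$ if it contains a nonzero point of that ray.

\begin{Proposition} \label{noetherian}
If $N$ meets every extremal ray of $\Gamma$, then $J = 0$ and $A$ is noetherian.
\end{Proposition}

\begin{proof}
Choose nonzero $g_1, g_3, \ldots, g_{2r-1} \in N$ on the extremal rays, in cyclic order, and set $g_{2i} := g_{2i-1} + g_{2i+1}$, with indices modulo $2r$.
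Since $\omega$ is interior to $\Gamma$, the projection $\partial \Gamma \to \mathbb R^2$ is bijective.
So the vectors $[g_i]$ divide $\mathbb R^2$ into $2r$ sectors.

We claim that there is a straight path from any vertex $u$ of $Q^+$ to any vertex $v$.
For odd $i$, let $\gamma_i: [0,\infty) \to \mathbb R^2$ start at $u$ and follow successive lifts of a cycle of degree $g_i$, one in each unit of time.
For even $j$, let $\gamma_j$ likewise start at $v$ and follow lifts of a cycle of degree $g_j$ backwards.
Define a continuous map $F: \mathbb R^2 \to \mathbb R^2$ on the sectors by
$$F(s[g_i] + t[g_j]) := \gamma_i(s) - \gamma_j(t) \qquad (i \text{ odd}, \ j = i \pm 1, \ s,t \geq 0).$$
The map $y \mapsto y - F(y)$ is bounded, so it has a fixed point by Brouwer's theorem.
Thus $F$ has a zero, and some $\gamma_i$ and $\gamma_j$ with $i$ odd and $j = i \pm 1$ share a vertex.
This gives a path from $u$ to $v$ whose arrows lie on lifts of cycles of degree $g_i$ or $g_j$.
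Since $g_i, g_j \in N$, each of these cycles extends to a cycle of degree $g_i + g_j \in N \cap \partial\Gamma$.
The path is therefore straight by Lemma \ref{busemann}.1.

Lemma \ref{straight}.2 now gives $J = 0$.
So $A \cong \tau(A)$ is contained in the $S$-module generated by the images of the finitely many paths without repeated vertices.
Since the $g_i$ span the cone $\Gamma$, the algebra $S$ is finite over $k[x^{g_1}, \ldots, x^{g_{2r}}] \subseteq R$.
Hence $A$ is a finite module over this noetherian central subalgebra.
\end{proof}

\begin{Lemma} \label{closed}
Let $P$ be a submonoid of $M$ with $Y \subseteq k[P]$, and let $\mathfrak m \subset k[P]$ be the maximal ideal spanned by the nonconstant monomials.
If $k[P]_{\mathfrak m}$ is noetherian, then $P$ meets every extremal ray of $\Gamma$.
\end{Lemma}

\begin{proof}
The space $\mathfrak m/\mathfrak m^2$ is finite dimensional, so $P$ has finitely many indecomposable elements.
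They generate $P$, because the lengths of nontrivial cycles are bounded away from zero.
Thus the cone spanned by $P$ is closed.
It contains every rational interior point of $\Gamma$, by Lemma \ref{absorb}.1 and Proposition \ref{lift} with $f = 0$.
So it equals $\Gamma$, and each extremal ray contains a generator of $P$.
\end{proof}

\begin{Theorem} \label{geometry}
Suppose $A$ is nonnoetherian, and let $C$ be $Y$ or $R$.
Then $C$ is a nonnoetherian domain of Krull dimension $3$ that is depicted by $S$.
Furthermore, $\Spec C$ is birational to $\Spec S$, and has exactly one closed point of positive geometric dimension.
\end{Theorem}

\begin{proof}
Let $\mathfrak m \subset C$ be the maximal ideal spanned by the nonconstant monomials.

(i) By Proposition \ref{lift},
$$C[x^{-g}] = S[x^{-g}] \qquad \text{for each } x^g \in \mathfrak m.$$
Hence $\Spec S \to \Spec C$ is an isomorphism over $\Spec C \setminus \{\mathfrak m\}$.
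This open set is nonempty since $x^{\omega} \in \mathfrak m$.
So the morphism is birational, and $\dim C \geq 3$.
Equality holds because the dimension of a $k$-domain is at most its transcendence degree.

(ii) By Proposition \ref{noetherian}, there is an extremal ray $\rho$ of $\Gamma$ that $N$ does not meet.
Thus $C_{\mathfrak m}$ is nonnoetherian, by Lemma \ref{closed}.
The monomials $x^g$ with $g \in M \setminus \rho$ span an ideal $\mathfrak q$ of $S$, whose quotient is the one-dimensional domain $k[M \cap \rho]$.
So $\mathfrak q$ is a prime of height $2$, and $\mathfrak q \cap C = \mathfrak m$.

(iii) By (i) and (ii), $\Spec S \to \Spec C$ is surjective, and both sets in Definition \ref{depiction} equal the nonempty set $\{\mathfrak n \in \Max S : \mathfrak n \cap C \neq \mathfrak m\}$.
Therefore $S$ is a depiction of $C$, and $\mathfrak m$ has geometric dimension at least $3 - 2 = 1$.

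(iv) Let $\mathfrak p \neq \mathfrak m$ be a maximal ideal of $C$.
By (i), $C_{\mathfrak p}$ is noetherian of dimension $3$.
Let $\mathfrak q'$ be a prime over $\mathfrak p$ in any depiction $T$ of $C$, and let $\mathfrak n \supseteq \mathfrak q'$ be maximal.
Then $\mathfrak n \cap C = \mathfrak p$, so $T_{\mathfrak n} = C_{\mathfrak p}$.
The maximal ideal of this ring is generated by $\mathfrak p \subseteq \mathfrak q'$.
Hence $\mathfrak q' = \mathfrak n$ has height $3$, and $\mathfrak p$ has geometric dimension zero.
\end{proof}

\begin{Corollary} \label{reduced}
If $A$ is nonnoetherian, then so are $Z$ and $\hat Z$.
If moreover $\hat Z$ is a domain, then $\hat Z = Y$ and $\dim Z = 3$.
\end{Corollary}

\begin{proof}
Both rings surject onto the nonnoetherian domain $Y = Z/(Z \cap J)$.
Each element of $Z \cap J$ is killed by a power of $\sigma$, and $\sigma$ is not nilpotent.
So if $\nil Z$ is prime, then it equals $Z \cap J$.
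\end{proof}

\section{Further components of the center} \label{extra}

\begin{Example} \label{counter}
We construct a nonnoetherian dimer algebra for which $\hat Z$ is not a domain.
Begin with the triangulated cylinder with vertices $(i,j) \in \mathbb Z/4 \times \{-1,0,1\}$ and arrows
$$(i,j) \to (i+1,j), \qquad (i,j) \to (i,j+1), \qquad (i+1,j+1) \to (i,j),$$
where $j \neq 1$ in the last two families.
On each boundary circle $j = \pm 1$, identify $(0,j)$ with $(3,j)$, and fill the resulting oriented $3$-cycle with a new face.
We again have a cylinder, now bounded by two loops.
Glue these together to form a single loop $\ell$ at a vertex $u$.
The result is a dimer quiver $Q$ on a torus, with $9$ vertices, $27$ arrows, and $18$ triangular faces.
Its dual graph is bipartite and $3$-regular, hence a union of three perfect matchings by K\"onig's theorem.
So $Q$ is nondegenerate.

At each vertex of the original cylinder, take the horizontal cycle of four arrows.
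The four vertices that become $u$ all give the element $\ell\sigma_u$ of $A$.
We thus obtain one cycle at each vertex of $Q$; let $z$ be their sum.
The relations given by the diagonal and vertical arrows say that a horizontal step commutes with a vertical step and with a diagonal step.
Hence $z$ is central, of degree $g = \omega + \deg \ell$.
By Proposition \ref{lift}, there are $n \geq 1$ and $w \in Z$ with $\tau(w) = x^{ng + \deg \ell}$.
Then
$$y := z^{n+1} - \sigma w$$
lies in $Z \cap J$, so it is killed by a power of $\sigma$.

Let $V$ be the representation with $k$ at each vertex $(i,0)$, identity maps on the four arrows between these vertices, and zero elsewhere.
No face contains two of these arrows, so both sides of every relation act as zero.
Thus $V$ is an $A$-module on which $\sigma$ acts as $0$ and $z$ acts as $1$.
Consequently $y$ acts as $1$, and is not nilpotent.
Since $\sigma$ is not nilpotent either, $\hat Z$ is not a domain.

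Finally, if $A$ were noetherian, then each $k[M_i] \cong \tau(e_iAe_i)$ would be noetherian.
By Lemma \ref{closed}, each $M_i$ would meet every extremal ray, and so would $N$, by taking common multiples.
Proposition \ref{noetherian} would then give $J = 0$, whereas $0 \neq y \in J$.
\end{Example}

It remains to show that components of this kind do not raise the dimension.
For paths $p,q$, write $p \leq q$, and call $p$ a \textit{left factor} of $q$, if $q = pc$ for some path $c$.

\begin{Lemma} \label{factors}
A nontrivial path $q \notin \sigma A$ has $O(|q|^2)$ left factors in $A$, where the implied constant depends only on $Q$.
\end{Lemma}

\begin{proof}
A \textit{move} replaces a subpath $r$ by $r'$, where $a$ is an arrow, $ra$ is a counterclockwise unit cycle, and $r'a$ is a clockwise one.
The representatives of $q$ in $Q$ are connected by moves and their inverses, and each has $O(|q|)$ arrows.
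Along their lifts with tail in the unit square, the area integral $\int y_1 \, dy_2$ is $O(|q|^2)$, and each move decreases it by the area of two faces.
So every sequence of moves has $O(|q|^2)$ steps.

Each arrow lies on only one counterclockwise unit cycle.
If two different moves applied to overlapping subpaths, then the union of these subpaths would run all the way around that cycle, contrary to $q \notin \sigma A$.
Thus any two moves from a representative commute, and the same holds for inverse moves.
A terminating, locally confluent relation has exactly one terminal element in each connected component \cite{Ne}.
Applying this to inverse moves, we find a representative $q_0$ from which all the others are obtained by moves.

The set of left factors in $A$ that occur along a maximal sequence of moves from a representative $p$ depends only on $p$.
Indeed, suppose two such sequences begin with different moves $p \to p_1$ and $p \to p_2$.
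By induction on the area integral, we may assume that both continue to the path $p_{12}$ obtained by making both moves, and agree from there on.
But each left factor of $p_1$ or $p_2$ is equal in $A$ to a left factor of $p$ or $p_{12}$.

Hence all left factors of $q$ occur along a single sequence of moves from $q_0$.
There are $O(|q|)$ of them at the start, and each move adds a bounded number.
\end{proof}

\begin{Theorem} \label{dimension}
If $A$ is nonnoetherian, then $\dim Z = \dim \hat Z = 3$.
\end{Theorem}

\begin{proof}
A prime of $Z$ that omits $\sigma$ contains $Z \cap J$, and $Z/(Z \cap J) = Y$ has dimension $3$.
It thus suffices to show that $Z/\mathfrak p$ has transcendence degree at most $2$ for each minimal prime $\mathfrak p$ containing $\sigma$.
Suppose instead that $z_1, z_2, z_3 \in Z$ are algebraically independent modulo $\mathfrak p$.

Since $\mathfrak p Z_{\mathfrak p}$ consists of central nilpotents, $B := A_{\mathfrak p}/\mathfrak p A_{\mathfrak p}$ is a nonzero algebra over the fraction field of $Z/\mathfrak p$.
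Call a path \textit{live} if its image in $B$ is nonzero.
Factors of live paths are live, and no live path lies in $\sigma A$.
Choose a live path $p$ that minimizes the total number of live terms in the expansions of $z_1p$, $z_2p$, $z_3p$ in the path basis of $A$.
Central elements are combinations of cycles, so these terms have the form $d_1p, \ldots, d_lp$ with each $d_j$ a cycle.

Let $q = pc$ be live.
The live terms of the elements $z_iq = (z_ip)c$ are among the $d_jq$.
By minimality, every $d_jq$ is live and occurs in some $z_iq = qz_i$.
Hence
$$q \leq d_jq \quad \text{and} \quad d_jq \text{ is live,} \qquad \text{for all } j \text{ and all live } q \geq p.$$
Left multiplication by $d_j$ preserves $\leq$.
By induction, if $w$ is a word in the $d_j$ and $w'$ is obtained from $w$ by deleting letters, then $wp$ is live and $w'p \leq wp$.
In particular, the paths $w'p$, where $w'$ has at most $m$ letters, are left factors of the live path $(d_1 \cdots d_l)^m p$.
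By Lemma \ref{factors}, there are $O(m^2)$ of them.

In $B$, each $z_ip$ is a $k$-linear combination of the $d_jp$.
Since the $z_i$ are central, the $k$-span of these $O(m^2)$ paths therefore contains every $z_1^{n_1} z_2^{n_2} z_3^{n_3} p$ with $n_1 + n_2 + n_3 \leq m$.
These are $\binom{m+3}{3}$ linearly independent elements of $B$, which is impossible for large $m$.
\end{proof}

\end{document}
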